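\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\a{\alpha'}
\def\R{\mathcal{R}}
\def\tr{\operatorname{tr}}
\def\Str{\operatorname{Str}}

\begin{document}

\title{Four-dimensional black holes in superstring gravity at order $\a^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complete purely gravitational term of order $\a^5$ in the tree level effective action of type II superstring theory compactified on a six-torus, including the interactions with five and six Weyl tensors. We use it to obtain the spherically symmetric black hole and its dilaton through order $\a^5$, together with its mass, temperature, entropy, free energy and specific heat. We also obtain in closed form the $\a^5$ corrections to the free energy, entropy and dilatonic charge of the Kerr black hole, for arbitrary spin. The correction to the entropy at fixed mass and angular momentum is always positive.
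\end{abstract}

\section{Introduction}

In type II superstring theory the Einstein equations are first corrected at order $\a^3$, by a term quartic in the Riemann tensor \cite{GW}. Its effect on spherically symmetric black holes in $d$ dimensions was studied in \cite{Myers}. Article \cite{Moura} added the dilaton profile and a discussion of toroidal compactification. The numerical coefficients of these solutions were corrected in \cite{Chen}, and the resulting thermodynamics was used in \cite{CMW}. The eight-derivative corrections to the thermodynamics of the Kerr black hole were computed in \cite{RS}.

All these results stop at order $\a^3$. The next correction is of order $\zeta(5)\a^5$ and has the schematic form $\nabla^4\R^4+\nabla^2\R^5+\R^6$ \cite{Stieberger}. The four-graviton amplitude fixes only the first term, but near a horizon the three are of the same size. The complete bosonic action at order $\a^3$ was obtained recently \cite{HILW1,HILW2}, and \cite{HILW1} points to order $\a^5$ as the next step. To our knowledge the $\a^5$ correction to the Schwarzschild black hole has not been computed in any fixed dimension.

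In this article we compute it for $d=4$, with and without rotation. For the static black hole we find
\be
S=4\pi GM^2\left[1+\frac{\zeta(3)}{16}\frac{\a^3}{(2GM)^6}+\frac{63\,\zeta(5)}{1664}\frac{\a^5}{(2GM)^{10}}+O(\a^6)\right], \label{main}
\ee
where the $\a^5$ term is new. We do not treat $d>4$.

Our method combines two known ideas. First, $\mathcal N=8$ supersymmetry admits a single $SU(8)$ invariant deformation with twelve derivatives \cite{EFK}, and string amplitudes can be averaged over $SU(8)$ \cite{EK}. Second, loops of Kaluza--Klein modes generate supersymmetric higher derivative terms \cite{GGV}; this was used to obtain nonlinear eight-derivative actions in \cite{HILW1,HILW2}. Together they reduce our problem to one heat kernel coefficient, which we show can be evaluated by hand.

Section 2 makes this reduction, and section 3 evaluates the coefficient. In sections 4 and 5 we solve for the dilaton and for the metric of the static black hole. Section 6 gives its thermodynamics, and section 7 treats the rotating case.

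\section{The effective action with $\a^5$ corrections}

We work at string tree level on a flat $T^6$. The worldsheet theory is then a product, and the torus has constant size in the string frame \cite{Chen}. We pass to the Einstein frame by rescaling only the four noncompact directions, $g_{\mu\nu}=e^{-2\phi}g^{\rm string}_{\mu\nu}$, with $\phi=0$ at infinity. The torus enters only through Newton's constant $G$.

In sections 2 and 3 we use Euclidean signature. With 't Hooft symbols $\eta^i,\bar\eta^i$, the Weyl tensor is
\be
C_{\mu\nu\rho\sigma}=\tfrac12\left(W_{ij}\,\eta^i_{\mu\nu}\eta^j_{\rho\sigma}+\bar W_{ij}\,\bar\eta^i_{\mu\nu}\bar\eta^j_{\rho\sigma}\right),
\ee
where $W$ and $\bar W$ are symmetric traceless $3\times3$ matrices. The sign is such that $C_{1212}$ is a sectional curvature when $\R_{\mu\nu}=0$. We define
\be
I_n=\tr W^n,\qquad K_{\mu\nu}=\tr\left(\nabla_\mu W\,\nabla_\nu W\right),\qquad K=K^\mu{}_\mu ,
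\ee
and barred quantities in the same way from $\bar W$. We will show that the effective action is
\be
\frac1{16\pi G}\int d^4x\sqrt{-g}\left(\R-2(\partial\phi)^2+\lambda_3e^{-6\phi}\,Y+\lambda_5e^{-10\phi}\,Z+\dots\right), \label{action}
\ee
with
\begin{align}
\lambda_3&=\frac{\zeta(3)}{16}\a^3, & Y&=4I_2\bar I_2, \label{Y}\\
\lambda_5&=\frac{\zeta(5)}{32}\a^5, & Z&=2K_{\mu\nu}\bar K^{\mu\nu}+K\bar K-8\left(K\bar I_3+\bar KI_3\right)+48I_3\bar I_3 . \label{Z}
\end{align}
Here $Y$ is the known quartic invariant, normalized as in \cite{Moura,Chen}. The exponentials follow from the tree level factor $e^{-2\phi}$ in the string frame. The dots stand for terms with derivatives of $\phi$, with other fields, or of order $\a^6$. As usual, $Z$ is defined up to total derivatives and up to Ricci terms, which field redefinitions remove.

\paragraph{Uniqueness.}
We use the following results of \cite{EFK} on local superamplitudes of mass dimension 12 in $\mathcal N=8$ supergravity.
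\begin{itemize}
\item With four legs there is exactly one. It is the $\R^4$ superamplitude times $s^2+t^2+u^2$.
\item With five or six legs there is none that is $SU(8)$ invariant.
\end{itemize}
The three-point superamplitude admits no deformation.

Consider two supersymmetric twelve-derivative deformations of the theory, to first order, with the same four-graviton amplitude. Their amplitudes obey linear Ward identities. Each pole factorizes into a deformed amplitude with fewer legs and an $SU(8)$ invariant supergravity amplitude. Both properties survive averaging over $SU(8)$, and the averaging leaves graviton amplitudes unchanged.

The difference of the averaged amplitudes vanishes at four points. At five points it therefore has no poles, so it vanishes by the second result above. The same argument then applies at six points.

Graviton amplitudes depend only on the purely gravitational part of a deformation, because supergravity has no vertex joining gravitons to a single other field. Modulo Ricci terms and total derivatives, this part contains at most six Weyl tensors, so it is fixed by the amplitudes with at most six gravitons. Hence \emph{the purely gravitational part of a supersymmetric twelve-derivative deformation is unique up to normalization}.

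The $\a^5$ term of the string is such a first order deformation, since products of corrections begin at order $\a^6$. We may therefore take $Z$ from any other supersymmetric source.

\paragraph{A supersymmetric source.}
We take five-dimensional maximal supergravity on a circle and integrate out the massive Kaluza--Klein modes at one loop. This preserves all supersymmetries, separately at each order in derivatives. Each massive multiplet has spins $2,\frac32,1,\frac12,0$, with multiplicities $1,8,27,48,42$.

On a Ricci-flat background the determinants of these fields are those of $\Delta+m^2$, where $\Delta$ is the Lichnerowicz operator on representations $(j,\bar\jmath)$ of $SU(2)\times SU(2)$ \cite{CD,FT}:
\be
\Delta=-\nabla^2-e-\bar e,\qquad e=2W_{ij}L_iL_j,\qquad [\nabla_\mu,\nabla_\nu]=\omega_{\mu\nu}+\bar\omega_{\mu\nu},\qquad \omega_{\mu\nu}=\eta^i_{\mu\nu}W_{ij}L_j .
\ee
The $L_i$ are antihermitian generators of the first $SU(2)$, and $\bar e,\bar\omega$ act on the second. The matrix $e$ vanishes on spins $0$ and $\frac12$, and equals $2W$ on spin 1.

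Including ghosts, and with minus signs for fermions, the massive fields contribute
\begin{align*}
&\left[(1,1)-(\tfrac12,\tfrac12)\right]-4\left[(1,\tfrac12)+(\tfrac12,1)-(\tfrac12,0)-(0,\tfrac12)\right]\\
&\quad+27\left[(\tfrac12,\tfrac12)-(0,0)\right]-24\left[(\tfrac12,0)+(0,\tfrac12)\right]+42\,(0,0)\\
&=U\otimes\bar U-5\left[(1,0)+(0,1)-2(\tfrac12,\tfrac12)+2(0,0)\right],
\end{align*}
where
\be
U=(1,0)-4(\tfrac12,0)+5(0,0)
\ee
and $\bar U$ is its mirror image. The last bracket is the de Rham complex, whose heat trace is the Euler number, and we drop it. Writing
\be
\Str_{U\otimes\bar U}e^{-\tau\Delta}\sim(4\pi\tau)^{-2}\sum_n\tau^nA_n ,
\ee
the twelve-derivative term of the one-loop action is a nonzero multiple of $A_6\sum m^{-8}$. Thus $\int Z$ is proportional to $A_6$.

\section{Evaluation of the heat kernel coefficient}

On a Ricci-flat space the Bianchi identity says that $\nabla W$ has spin $(\frac52,\frac12)$, and it implies $\Box W=-6W^2+2I_2\mathbf 1$. It follows that
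\be
\Box I_2=2K-12I_3,\qquad \nabla^\mu K_{\mu\nu}=\nabla_\nu\left(\tfrac14\Box I_2+\tfrac53I_3\right). \label{bianchi}
\ee
To get the second identity, commute derivatives in $\nabla^\mu K_{\mu\nu}-\frac12\nabla_\nu K$. The result is a vector of the form $W^2\nabla W$, and $\nabla_\nu I_3$ is the only such vector. Its coefficient, $-\frac43$, can be read from the Schwarzschild metric using (\ref{Kstatic}) below.

Heat kernel coefficients are universal polynomials in the potential, the bundle curvature, the Riemann tensor and their derivatives \cite{Vassilevich}. We first compute the terms with no explicit Riemann tensor, which can be done in flat space. We set $\tau=1$.

\paragraph{Flat space terms.}
In the worldline representation \cite{Schubert},
\be
\sum_nA_n=\int d^4x\,\langle w\,\bar w\rangle,\qquad w=\Str_U\,\mathcal P\exp\left(\int_0^1e(x+y(u))\,du-\oint\mathcal A\right).
\ee
Here $\mathcal A$ is the connection with curvature $\omega$, and $y(u)$ is a Gaussian loop with $\int y\,du=0$. Its Fourier modes, with $k=2\pi n\neq0$, have variance $2/k^2$.

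The supertrace over $U$ of a product of fewer than four generators vanishes. On spin 1, $e$ is symmetric and traceless, while $\omega$ is antisymmetric. Expanding $w$ by mass dimension in Fock--Schwinger gauge around $x$, we therefore have $w=w_4+w_6+w_7+w_8+\dots$, with
\be
w_4=\tfrac12\tr e^2=2I_2,\qquad w_6=\tfrac16\tr e^3+\tfrac12P_{\mu\nu}Q^{\mu\nu}+\tfrac18\tr(e\,\omega_{\mu\nu}\omega_{\rho\sigma})\,\sigma^{\mu\nu}\sigma^{\rho\sigma},
\ee
\[
P_{\mu\nu}=\tr\left(e\nabla_{(\mu}\nabla_{\nu)}e\right),\qquad Q^{\mu\nu}=\int y^\mu y^\nu du,\qquad \sigma^{\mu\nu}=\oint y^\mu dy^\nu .
\]
The term $w_5$ vanishes because $\int y\,du=0$. Path ordering is irrelevant in $w_6$, since $\tr(e\,\omega\,\omega')=\tr(e\,\omega'\omega)$. The dimension 12 part of $\langle w\bar w\rangle$ is then
\be
\langle w_6\bar w_6\rangle+\bar w_4\langle w_8\rangle+w_4\langle\bar w_8\rangle .
\ee

A weight $\exp(\frac12F_{\mu\nu}\sigma^{\mu\nu})$, with $F$ a constant antisymmetric matrix, changes the variance of each mode to $(k^2/2-ikF)^{-1}$. Using $\sum k^{-2}=\frac1{12}$ and $\sum k^{-4}=\frac1{720}$, we obtain all the averages we need:
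\begin{gather}
\log\left\langle e^{F\cdot\sigma/2}\right\rangle=-\frac{\tr F^2}{12}+\frac{\tr F^4}{360}+\dots,\qquad
\frac{\left\langle Q\,e^{F\cdot\sigma/2}\right\rangle}{\left\langle e^{F\cdot\sigma/2}\right\rangle}=\frac16-\frac{F^2}{90}+\dots, \label{gauss}\\
\langle Q^{\mu\nu}Q^{\rho\sigma}\rangle_{\rm conn}=\frac{\delta^{\mu\rho}\delta^{\nu\sigma}+\delta^{\mu\sigma}\delta^{\nu\rho}}{180}. \nonumber
\end{gather}
The traces on our background are
\be
\tr e^3=8I_3,\qquad P^\mu{}_\mu=-24I_3,\qquad \tr(e\,\omega_{\mu\rho}\omega_{\nu\rho})=2I_3\,\delta_{\mu\nu}.
\ee
They give
\be
\langle w_6\rangle=\left(\tfrac43-2+\tfrac23\right)I_3=0,\qquad \langle Q_{\mu\nu}w_6\rangle=\frac{P_{\mu\nu}}{180}+\frac{I_3\,\delta_{\mu\nu}}{45}. \label{Qw}
\ee
If $F$ is the sum of a self-dual part $F_+$ and an anti-self-dual part $F_-$, the mixed term in $\tr F^4$ is $\frac32(F_{+\mu\nu}F_+^{\mu\nu})(F_{-\rho\sigma}F_-^{\rho\sigma})$. Therefore
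\begin{align}
\langle w_6\bar w_6\rangle&=\frac{P_{\mu\nu}\bar P^{\mu\nu}}{360}+\frac{I_3\bar P^\mu{}_\mu+\bar I_3P^\mu{}_\mu}{90}+\frac{(8I_3)(8\bar I_3)}{240}\nonumber\\
&=\frac{P_{\mu\nu}\bar P^{\mu\nu}}{360}-\frac4{15}I_3\bar I_3 . \label{w66}
\end{align}

\paragraph{Terms with an explicit Riemann tensor.}
The two supertraces use up at least dimension 8. A Ricci-flat Riemann tensor must have all four indices contracted with other tensors. Hence no such terms occur in $A_4$ or $A_5$, and we get $A_4=\int Y$ and $A_5=0$. This agrees with the known structure of the supersymmetric invariants.

In $A_6$ only two kinds of term are possible.
\begin{itemize}
\item The product of $w_4\bar w_4$ with $\R_{\mu\nu\rho\sigma}^2$. Its coefficient is that of the scalar heat kernel, $\frac1{180}\R_{\mu\nu\rho\sigma}^2=\frac1{45}(I_2+\bar I_2)$.
\item A multiple $c$ of $\bar w_4\,\R^{\mu\nu\rho\sigma}\tr(e\,\omega_{\mu\nu}\omega_{\rho\sigma})$, and its mirror image. Since $\omega$ is self-dual, only the $W$ part of the Riemann tensor enters here.
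\end{itemize}
Collecting everything,
\begin{gather}
A_6=\int\left(\langle w_6\bar w_6\rangle+2\bar I_2X+2I_2\bar X\right), \label{A6X}\\
X=\langle w_8\rangle+\tfrac2{45}I_2^2+c\,\R^{\mu\nu\rho\sigma}\tr(e\,\omega_{\mu\nu}\omega_{\rho\sigma}). \nonumber
\end{gather}

The scalar $X$ has dimension 8 and is at least quadratic in $W$. By the Bianchi identities the scalars of this kind are $\Box^2I_2$, $\Box I_3$, $I_2^2$ and $I_2\bar I_2$. The last could only come from commuting the four derivatives in the part of $X$ quadratic in $e$. Those commutators give only $\omega$ and Ricci tensors, so it is absent.

The other three scalars remain independent when $\bar W=0$, because $W$ and its symmetrized derivatives at a point are then still arbitrary. It is thus enough to find $X$ on half-flat metrics.

\paragraph{Half-flat metrics.}
When $\bar W=0$ the operators for different spins are intertwined by the Dirac operator \cite{HP}. We need a local form of this fact.

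Let $S=(\frac12,0)$, and let $V$ be either the trivial bundle or $S$. Let $\mathcal H_V(x,x')$ be the heat kernel on $V$, and $k_V(x)=\tr\mathcal H_V(x,x)$. The Dirac operator $D:S\otimes V\to\bar S\otimes V$ satisfies $D^\dagger D=\Delta$. Moreover $\bar S$ is flat, and $DD^\dagger$ is two copies of $-\nabla^2$ on $V$. The trace of $-\partial_\tau e^{-\tau D^\dagger D}=D^\dagger e^{-\tau DD^\dagger}D$ at coincident points gives
\be
-\partial_\tau k_{S\otimes V}=2\tr\nabla^\mu\nabla_{\mu'}\mathcal H_V\big|_{x'=x}=\Box k_V-2\partial_\tau k_V .
\ee
Labelling $k$ by spin, the two choices of $V$ give
\[
\partial_\tau(k_{1/2}-2k_0)=-\Box k_0,\qquad \partial_\tau(k_1+k_0-2k_{1/2})=-\Box k_{1/2}.
\]
For $k_U=k_1-4k_{1/2}+5k_0$ we conclude that
\be
\partial_\tau^2k_U=\Box^2k_0 .
\ee
Since $(4\pi\tau)^2k_0=1+\tau^2I_2/45+\dots$, the coefficient of $\tau^4$ in $(4\pi\tau)^2k_U$ is $\Box^2I_2/90$.

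We can compute the same coefficient in the way we computed (\ref{A6X}). To do so we replace $\bar w$ by $\int h(x+y(u))\,du$, with $h$ a test function. The term in which $h$ is not differentiated is $hX$, with the same $X$ by universality. The terms with two and four derivatives of $h$ are $\frac12\nabla^\mu\nabla^\nu h\,\langle Q_{\mu\nu}w_6\rangle$ and $\frac1{288}w_4\Box^2h$. Hence
\be
\frac{\Box^2I_2}{90}=X+\frac12\nabla^\mu\nabla^\nu\langle Q_{\mu\nu}w_6\rangle+\frac{\Box^2I_2}{144}.
\ee
Now $P_{\mu\nu}=2\nabla_\mu\nabla_\nu I_2-4K_{\mu\nu}$, so (\ref{bianchi}) gives $\nabla^\mu P_{\mu\nu}=\nabla_\nu(\Box I_2-\frac{20}3I_3)$. With (\ref{Qw}) we find
\be
X=\frac{\Box^2I_2}{720}+\frac{\Box I_3}{135}. \label{X}
\ee

\paragraph{Result and normalization.}
Integrating by parts with (\ref{bianchi}),
\[
\int P_{\mu\nu}\bar P^{\mu\nu}=\int\left[16K_{\mu\nu}\bar K^{\mu\nu}-\tfrac{40}3\left(I_3\Box\bar I_2+\bar I_3\Box I_2\right)\right].
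\]
Equations (\ref{w66}), (\ref{A6X}) and (\ref{X}) then give
\begin{align}
A_6&=\frac1{180}\int\left[8K_{\mu\nu}\bar K^{\mu\nu}+\Box I_2\,\Box\bar I_2-4\left(I_3\Box\bar I_2+\bar I_3\Box I_2\right)-48I_3\bar I_3\right]\nonumber\\
&=\frac1{45}\int Z ,
\end{align}
where the last step uses $\Box I_2=2K-12I_3$.

For four gravitons, with $1,2$ in $W$ and $3,4$ in $\bar W$, one has $K_{\mu\nu}\to-k_{1(\mu}k_{2\nu)}I_2$. Then $2K_{\mu\nu}\bar K^{\mu\nu}\to\frac14(t^2+u^2)I_2\bar I_2$ and $K\bar K\to\frac14s^2I_2\bar I_2$, so that
\be
Z\to\tfrac1{16}(s^2+t^2+u^2)\,Y .
\ee
The crossing symmetric combination required by supersymmetry has appeared without being imposed, which checks the calculation. The contact terms of the Virasoro--Shapiro amplitude are proportional to $2\zeta(3)+\zeta(5)(\a/4)^2(s^2+t^2+u^2)+\dots$. Therefore $\lambda_5/\lambda_3=\zeta(5)\a^2/2\zeta(3)$, which completes the derivation of (\ref{Z}).

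\section{The dilaton in the background of a black hole with $\a^5$ corrections}

We write a static, spherically symmetric metric as
\be
ds^2=-A^2B\,dt^2+\frac{dr^2}B+r^2d\Omega_2^2,\qquad B=1-\frac{2m(r)}r .
\ee
For any $A$ and $B$ one has $W=\bar W=\Psi\,(3nn^T-\mathbf 1)$, with $n$ a unit vector and
\be
6\Psi=\frac{1-B}{r^2}+\frac{B'}r-\frac{B''}2+\frac1A\left(\frac{BA'}r-\frac32B'A'-BA''\right). \label{Psi}
\ee
Thus $I_2=6\Psi^2$ and $I_3=6\Psi^3$. The nonzero orthonormal components of $K_{\mu\nu}$ are
\be
K_r=6B\Psi'^2\quad\text{(radial)},\qquad K_\theta=18B\Psi^2/r^2\quad\text{(both angles)}. \label{Kstatic}
\ee
The two invariants become $Y=144\Psi^4$ and
\be
Z=2(K_r^2+2K_\theta^2)+(K_r+2K_\theta)^2-96(K_r+2K_\theta)\Psi^3+1728\Psi^6 . \label{Zstatic}
\ee

Let $R_H$ be the horizon radius, and define $x=R_H/r$, $z_3=\lambda_3/R_H^6$ and $z_5=\lambda_5/R_H^{10}$. We set $R_H=1$ in intermediate steps. Since $z_3^2$ is of order $\a^6$, we need only work to first order in $z_3$ and $z_5$. On the Schwarzschild metric $A=1$, $B=1-x$ and $\Psi=x^3/2$, so
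\be
Y=9x^{12},\qquad Z=\tfrac{27}4\,x^{16}\left(141-322x+185x^2\right).
\ee

The dilaton equation is
\be
\Box\phi=\tfrac32\lambda_3Y+\tfrac52\lambda_5Z+\nabla_\mu V^\mu . \label{dileq}
\ee
The last term comes from couplings linear in $\nabla\phi$, which we have not determined. They do not affect the metric before order $\a^6$. They do not affect the dilatonic charge either, because $V^\mu$ has no flux through the horizon or at infinity.

On the static background they amount to a redefinition of $\phi$. Indeed, amplitudes with one dilaton and fewer than four gravitons vanish, so $V^\mu$ can be taken to contain at least four curvatures. It is then of order $\a^5$, and by dimensional analysis it is the gradient of a combination of $x^{14}$ and $x^{15}$. On this background such a combination is a sum of multiples of the local scalars $K\bar I_2$ and $I_3\bar I_2$. We absorb it into $\phi$.

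Integrating (\ref{dileq}) once, with $\phi'$ finite at the horizon, gives
\be
r^2B\phi'=\tfrac32z_3\left(1-x^9\right)+\tfrac52z_5\left(\tfrac{63}{52}-\tfrac{3807}{52}x^{13}+\tfrac{621}4x^{14}-\tfrac{333}4x^{15}\right).
\ee
A second integration gives
\be
\phi=-\frac32z_3\sum_{n=1}^9\frac{x^n}n-\frac52z_5\left(\frac{63}{52}\sum_{n=1}^{13}\frac{x^n}n-\frac{36}7x^{14}+\frac{111}{20}x^{15}\right). \label{dil}
\ee
Both $Y$ and $Z$ are positive, so $\phi$ increases monotonically from the horizon to infinity. The dilatonic charge, defined by $\phi\approx\Sigma/r$, is
\be
\Sigma=-R_H\left(\tfrac32z_3+\tfrac{315}{104}z_5\right).
\ee

\section{The $\a^5$-corrected spherically symmetric black hole}

The dilaton first reacts on the metric at order $\a^6$. The metric equations therefore follow from the reduced action $\int dr\,(4Am'+Ar^2\mathcal L)$, with $\mathcal L=z_3Y+z_5Z$ regarded as a function of $r,B,\Psi,\Psi'$. We define
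\be
p=\frac16\left[r^2\frac{\partial\mathcal L}{\partial\Psi}-\left(r^2\frac{\partial\mathcal L}{\partial\Psi'}\right)'\right].
\ee
Varying $B$ and $A$, and using (\ref{Psi}), we get
\be
2rA'=-r^2\frac{\partial\mathcal L}{\partial B}+\frac p{r^2}+\left(\frac pr\right)'+\frac{p''}2,\qquad
4m'=-r^2\mathcal L+\left(\frac{pB}r-\frac{pB'}2+p'B\right)' .
\ee
The right hand sides are evaluated on the Schwarzschild metric, where (\ref{Kstatic}) and (\ref{Zstatic}) give
\begin{align}
p&=12z_3x^7+z_5\left(-2592x^{11}+5832x^{12}-3222x^{13}\right),\\
r^2\frac{\partial\mathcal L}{\partial B}&=\tfrac{27}2z_5\left(141x^{14}-161x^{15}\right).
\end{align}
With the conditions $A(\infty)=1$ and $B(R_H)=0$, the solution is
\begin{align}
A&=1-14z_3x^9+z_5\left(\frac{71280}{13}x^{13}-\frac{109431}8x^{14}+\frac{33219}4x^{15}\right), \label{A}\\
\frac{2m}{R_H}&=1+z_3\left(\frac52-36x^8+\frac{67}2x^9\right)\nonumber\\
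&\quad+z_5\left(\frac{405}{104}+12960x^{12}-\frac{4612545}{104}x^{13}+\frac{398979}8x^{14}-\frac{147879}8x^{15}\right). \label{m}
\end{align}
The $z_3$ terms of (\ref{dil}), (\ref{A}) and (\ref{m}) agree with the four-dimensional case of \cite{Chen}. The local profiles depend on the choice of field variables. The relations between $M$, $T$, $S$ and $\Sigma$ do not.

\section{Thermodynamical properties}

The mass is $M=m(\infty)/G$, and the temperature is $T=AB'/4\pi$ at the horizon.

For the entropy we use Wald's formula \cite{Wald}. The sectional curvature of the $(t,r)$ plane enters $\R$ with coefficient 2, and enters $6\Psi$ with coefficient 1. The area law is therefore multiplied by $1+p/2$, evaluated at the horizon. We obtain
\begin{align}
M&=\frac{R_H}{2G}\left(1+\frac52z_3+\frac{405}{104}z_5\right),\\
T&=\frac1{4\pi R_H}\left(1-\frac12z_3+\frac{99}{104}z_5\right),\\
S&=\frac{\pi R_H^2}G\left(1+6z_3+9z_5\right).
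\end{align}
These three quantities were computed independently, so the first law is a check. Both $dM/dR_H$ and $T\,dS/dR_H$ equal $\left(1-\frac{25}2z_3-\frac{3645}{104}z_5\right)/2G$.

To express the results in terms of the mass, we define
\be
\epsilon_3=\frac{\zeta(3)}{16}\frac{\a^3}{(2GM)^6},\qquad \epsilon_5=\frac{63\,\zeta(5)}{1664}\frac{\a^5}{(2GM)^{10}} .
\ee
The entropy, temperature, free energy $F=M-TS$, specific heat and dilatonic charge are then
\begin{align}
S&=4\pi GM^2\left(1+\epsilon_3+\epsilon_5\right), & T&=\frac{1+2\epsilon_3+4\epsilon_5}{8\pi GM},\\
F&=\frac M2\left(1-3\epsilon_3-5\epsilon_5\right), & C&=-8\pi GM^2\left(1-14\epsilon_3-44\epsilon_5\right),\\
\Sigma&=-GM\left(3\epsilon_3+5\epsilon_5\right). &&
\end{align}
The first of these is (\ref{main}).

In every quantity the new correction has the same sign as the $\a^3$ correction of \cite{Chen}. At fixed mass the black hole is hotter and has more entropy than in general relativity, and its negative specific heat is smaller in magnitude. In particular the $\a^5$ term does not restore, in $d=4$, the maximum temperature that \cite{Moura} inferred from the coefficients of \cite{Myers}.

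\section{The rotating black hole}

To first order, the change in the Gibbs free energy $\mathcal G$ at fixed temperature and angular velocity is given by the correction to the action, evaluated on the Kerr metric \cite{RS}:
\be
\delta\mathcal G=-\frac1{16\pi G}\int d^3x\sqrt{-g}\,\left(\lambda_3Y+\lambda_5Z\right),\qquad \delta S\big|_{M,J}=-\frac{\delta\mathcal G}T . \label{dG}
\ee

In Boyer--Lindquist coordinates let $\mu=GM$, $\rho=r-ia\cos\theta$, $\Xi=\rho\bar\rho$ and $\xi=\partial_t$. Then $W=\Psi(3nn^T-\mathbf 1)$ with $\Psi=\mu/\rho^3$, and $\bar W$ is its complex conjugate. One has $\xi\cdot\nabla\rho=0$ and
\be
N\equiv(\nabla\rho)^2=-\xi^2=1-\frac{2\mu r}\Xi,\qquad H\equiv\nabla\rho\cdot\nabla\bar\rho=\frac{2(r^2-\mu r+a^2)}\Xi-1 .
\ee
For a Weyl tensor of this type, the Bianchi identity fixes $\nabla n$. It gives $\nabla_\mu n\cdot\nabla_\nu n$ as $N/\rho^2$ times the projector orthogonal to $\nabla\rho$ and $\xi$. Therefore
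\begin{align}
K_{\mu\nu}&=6\nabla_\mu\Psi\nabla_\nu\Psi+18\Psi^2\,\nabla_\mu n\cdot\nabla_\nu n\nonumber\\
&=\frac{18\mu^2}{\rho^8}\left(Ng_{\mu\nu}+2\nabla_\mu\rho\nabla_\nu\rho+\xi_\mu\xi_\nu\right).
\end{align}
It follows that $K=90\mu^2N/\rho^8$ and $K_{\mu\nu}\bar K^{\mu\nu}=324\mu^4(7N^2+4H^2)/\Xi^8$. Hence $Y=144\mu^4/\Xi^6$ and
\be
Z=\frac{108\mu^4}{\Xi^8}\left(117N^2-80N\frac{\mu r}\Xi+16\frac{\mu^2}\Xi+24H^2\right). \label{Zkerr}
\ee

Put $q=\mu r/\Xi$. We have $\mu^2/\Xi\geq q^2$, and the form $117N^2-80Nq+16q^2$ is positive definite. So $Z>0$ everywhere outside the horizon. By (\ref{dG}), \emph{the $\a^5$ correction increases the entropy at fixed $M$ and $J$ for every non-extremal Kerr black hole}.

To do the integrals we set the horizon radius $r_+=1$, so that $2\mu=1+a^2$. We write $[\,\cdot\,]=\int_1^\infty dr\int_0^1d\cos\theta\,(\cdot)$ and define
\be
B_k=\int_0^1\frac{dy}{(1+a^2y^2)^k},\qquad D_k=\int_1^\infty\frac{dr}{(r^2+a^2)^k},\qquad C_k=[\Xi^{-k}] .
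\ee
Integration by parts gives
\begin{gather}
(2k-2)[r^n\Xi^{-k}]=B_{k-1}+(n-1)[r^{n-2}\Xi^{1-k}]\qquad(n\geq1), \label{rec1}\\
(2k-2)C_k=B_k-D_k, \label{rec2}\\
2kB_{k+1}=(2k-1)B_k+(2\mu)^{-k},\qquad 2ka^2D_{k+1}=(2k-1)D_k-(2\mu)^{-k}. \label{rec3}
\end{gather}
Since $B_1=D_1=a^{-1}\arctan a$, all these functions are elementary.

Expanding (\ref{Zkerr}),
\begin{align*}
\frac{\Xi Z}{108\mu^4}&=\frac{141}{\Xi^7}-\frac{96r^2+452\mu r+96a^2-16\mu^2}{\Xi^8}\\
&\quad+\frac{96r^4-192\mu r^3+(724\mu^2+192a^2)r^2-192\mu a^2r+96a^4}{\Xi^9}.
\end{align*}
Applying (\ref{rec1}),
\begin{align*}
\frac{[\Xi Z]}{108\mu^4}&=\tfrac{948}7C_7+\left(\tfrac{245}4\mu^2-84a^2\right)C_8+96a^4C_9\\
&\quad-\left(\tfrac{39}7+34\mu\right)B_7+\left(\tfrac{85}4\mu^2+24\mu-6\right)B_8 .
\end{align*}
With (\ref{rec2}) and (\ref{rec3}), the integrals $j_3=[\Xi Y]$ and $j_5=[\Xi Z]$ reduce to
\begin{align}
j_3&=\frac98(1+a^2)^4\left(B_5-D_5\right),\\
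j_5&=\frac{945}{1664}(1+a^2)^4\Big((3+6a^2+143a^4)B_8\nonumber\\
&\hspace{3cm}-(13+166a^2+13a^4)D_8+\frac{20a^2}{(1+a^2)^7}\Big).
\end{align}

We now restore $r_+$, so that $j_3$ and $j_5$ are functions of $a/r_+$. Equation (\ref{dG}) gives the free energy, and the integral of (\ref{dileq}) over the exterior gives the dilatonic charge:
\be
\delta\mathcal G=-\frac{r_+}{4G}\left(\frac{\lambda_3j_3}{r_+^6}+\frac{\lambda_5j_5}{r_+^{10}}\right),\qquad
\Sigma=-r_+\left(\frac32\frac{\lambda_3j_3}{r_+^6}+\frac52\frac{\lambda_5j_5}{r_+^{10}}\right).
\ee
For $a=0$ one has $j_3=1$ and $j_5=63/52$. This reproduces section 6, where the entropy was obtained instead from the corrected metric.

In the limit $T\to0$, $\delta\mathcal G$ becomes the shift of the mass at fixed $J$. At $a=r_+$ the recursions give $j_3=15/2$ and
\[
B_8=\frac{429\pi}{8192}+\frac{4409}{26880},\qquad D_8=\frac{429\pi}{8192}-\frac{4409}{26880}.
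\]
The extremal mass is then
\be
M=\sqrt{\frac JG}\left[1-\frac{15}{128}\frac{\zeta(3)\a^3}{(GJ)^3}-\left(\frac{4113}{1024}-\frac{155925\pi}{2^{20}}\right)\frac{\zeta(5)\a^5}{(GJ)^5}+\dots\right].
\ee
The last coefficient is approximately $3.549$. The $\a^3$ term agrees with equation (1.5a) of \cite{RS}, for the values $\lambda_eL^6=\lambda_3/16$ and $\tilde\lambda_eL^6=\lambda_3/64$ of their couplings that correspond to (\ref{Y}).

\section{Conclusions and future directions}

We obtained the purely gravitational $\a^5$ term (\ref{Z}) of type II superstring theory in four dimensions, to all orders in the curvature. From it we derived the static black hole, its dilaton and its thermodynamics, and the thermodynamics and dilatonic charge of the rotating black hole, with errors of order $\a^6$. The new correction raises the entropy at every spin and lowers the extremal mass. These are tree level results, and they apply when the string coupling is small enough for loops to be neglected.

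Two extensions remain open. For $d>4$ the uniqueness argument would have to be established anew, and the supertrace no longer factorizes into two chiral halves. At order $\a^6$ the square of the $\R^4$ term enters the Ward identities, so a single heat kernel coefficient is no longer enough.

The action (\ref{Z}) holds for any four-dimensional vacuum background. It can therefore also be used to find the $\a^5$ corrections to gravitational quasinormal modes and tidal responses.

\end{document}
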